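\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,times,hyperref}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tti}{\tilde t}
\newcommand{\tL}{\tilde L}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of global and almost global existence for nonlinear wave equations on $\R^d\times\T$ with $d=2,3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hou, Tao and Yin proved that fully nonlinear wave equations, quadratic on $\R^3\times\T$ or cubic on $\R^2\times\T$, have global small solutions under a partial null condition and almost global ones without it. We give a short proof of both theorems, including their decay rates, that treats the two dimensions together. It uses no Fourier decomposition and no decay theorem for the Klein-Gordon equation. All the pointwise information comes from one linear estimate, obtained by applying Sobolev's inequality on a piece of a hyperboloid that fits inside the time slab of the bootstrap argument.

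\medskip
\noindent\textbf{Keywords.} Fully nonlinear wave equation, product space, partial null condition, energy flux, hyperboloid.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $d=2$ or $3$ and $\T=\R/(2\pi\mathbb Z)$. The subject of this paper is the Cauchy problem
\begin{equation}\label{eq}
\left\{
\begin{aligned}
&\Box u=F(\p u,\p^2u),\qquad (t,x,y)\in(0,\infty)\times\R^d\times\T,\\
&(u,\p_tu)|_{t=0}=(u_{(0)},u_{(1)}),
\end{aligned}
\right.
\end{equation}
where $\Box=\p_t^2-\Delta_x-\p_y^2$ and $\p=(\p_0,\dots,\p_{d+1})=(\p_t,\nabla_x,\p_y)$. The function $F$ is smooth and vanishes to order $p$ at the origin, with
\[
p=2\ \text{ if }d=3,\qquad p=3\ \text{ if }d=2.
\]
In both cases $(p-1)(d-1)=2$. Write the Taylor polynomial of $F$ of degree $p$ as $F_p=Q_0+\dots+Q_p$, where $Q_m$ collects the monomials that contain exactly $m$ second derivatives.

\begin{definition}[Partial null condition, \cite{HTY}]
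Problem \eqref{eq} satisfies the partial null condition if, for $m=0,\dots,p$,
\begin{equation}\label{null}
Q_m(\xi,\xi\otimes\xi)=0\quad\text{for all }\xi\in\cN:=\{\xi\in\R^{d+2}:\xi_0^2=\xi_1^2+\dots+\xi_d^2,\ \xi_{d+1}=0\}.
\end{equation}
\end{definition}

Fix an integer $N\ge17$, and measure the data by
\begin{equation}\label{data}
\ve:=\sum_{i+j\le N+1}\|\jb x^{2+i+j}\nabla_x^i\p_y^ju_{(0)}\|_{L^2}
+\sum_{i+j\le N}\|\jb x^{3+i+j}\nabla_x^i\p_y^ju_{(1)}\|_{L^2}.
\end{equation}
For an interval $J$ put $X(J):=\bigcap_{j=0}^{N+1}C^j(J;H^{N+1-j}(\R^d\times\T))$. We prove the following two theorems.

\begin{theorem}\label{thm3}
Let $d=3$. There are $\ve_0,\kappa_0,C>0$ such that the following holds for $\ve\le\ve_0$.

$(A_1)$ If \eqref{null} holds, then \eqref{eq} has a solution $u\in X([0,\infty))$, and
\begin{equation}\label{decay3}
|\p u|+|\p^2u|\le C\ve\jb t^{-1},\qquad|\p_yu|\le C\ve\jb{t+|x|}^{-3/2}.
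\end{equation}

$(A_2)$ In general, \eqref{eq} has a solution $u\in X([0,T_\ve])$ obeying \eqref{decay3}, where $T_\ve=e^{\kappa_0/\ve}-1$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $d=2$. There are $\ve_0,\kappa_0,C>0$ such that the following holds for $\ve\le\ve_0$.

$(B_1)$ If \eqref{null} holds, then \eqref{eq} has a solution $u\in X([0,\infty))$, and
\begin{equation}\label{decay2}
|\p u|+|\p^2u|\le C\ve\jb t^{-1/2},\qquad|\p_yu|\le C\ve\jb{t+|x|}^{-1}.
\end{equation}

$(B_2)$ In general, \eqref{eq} has a solution $u\in X([0,T_\ve])$ obeying \eqref{decay2}, where $T_\ve=e^{\kappa_0/\ve^2}-1$.
\end{theorem}

\begin{remark}
For $N\ge25$ and $F=F_p$ these are Theorems 1.1 and 1.2 of Hou, Tao and Yin \cite{HTY}. That paper also discusses the optimality of $T_\ve$, and gives applications to the compressible Euler equations and to membrane equations.
\end{remark}

\begin{remark}
In the notation fixed at the end of this section, we obtain in all four cases
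\begin{equation}\label{strong}
|\p Z^{\le N-8}u|\ls\ve\jb{t+r}^{-(d-1)/2},\qquad|\bar\p Z^{\le N-8}u|\ls\ve\jb{t+r}^{-d/2}.
\end{equation}
This contains \eqref{decay3} and \eqref{decay2}.
\end{remark}

When $u$ does not depend on $y$, condition \eqref{null} is the null condition of Christodoulou \cite{Chr} and Klainerman \cite{K86}; see \cite{Ali} for $d=2$. On a product space the scaling vector field is no longer available. The usual remedy is to expand in Fourier series in $y$, which produces one wave equation coupled to infinitely many Klein-Gordon equations. Metcalfe and Stewart \cite{MS} proved almost global existence in waveguides by such an expansion. The proof in \cite{HTY} controls the zero mode by an auxiliary energy of Klainerman-Sideris type \cite{KS}. It applies Georgiev's decay estimate \cite{Geo} to each of the other modes and then sums over the interactions of modes, separately for $d=3$ and $d=2$. The later papers \cite{HTY2,HTY3}, on quadratic systems on $\R^2\times\T$, also separate the zero mode from the others. So do Huneau and Stingo \cite{HS}, who treat a related system on $\R^3\times\T$ by one bootstrap argument on hyperboloids and a second one outside the light cone. We know of no proof of Theorems \ref{thm3} and \ref{thm2} other than that of \cite{HTY}.

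Let us describe the argument. The energy flux through a hyperboloid controls $\p_yv$ on the same footing as the derivatives tangent to the hyperboloid. Sobolev's inequality therefore gives all of these good derivatives the decay rate $t^{-d/2}$. Condition \eqref{null} says that each leading term of $F$ contains a good derivative, so there is no need to separate the modes. Two obstacles prevent a direct use of this idea in a bootstrap argument on a slab $0\le t\le T$.

First, the hyperboloids do not reach the exterior of the light cone. We translate their vertex backwards in time by an amount that depends on the point under consideration, and a weight in the energy pays for the translation. Second, a hyperboloid leaves the slab. We keep only a piece that stays inside, whose radius is at least a multiple of $\sqrt{t\min\{t,T-t\}}$. The resulting estimate, Lemma \ref{lem:decay}, deteriorates as $t$ approaches $T$. The loss is harmless because
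\begin{equation}\label{pi}
\int_0^T\frac{dt}{\sqrt{t(T-t)}}=\pi\qquad\text{for every }T>0.
\end{equation}
After this, a single bootstrap assumption and the ordinary energy method finish the proof.

Most of the ingredients are classical. Energy and Sobolev inequalities on hyperboloids are due to Klainerman \cite{K85} and H\"ormander \cite[Chapter 7]{Hor}; for their use with null forms see LeFloch and Ma \cite{LM} and Dong \cite{Dong1}. Exterior weights like ours appear in \cite{LR,HS}, and $\p_y$ is already counted as a good derivative in \cite{HS}. The closest relatives of Lemma \ref{lem:decay} are Georgiev's estimate and an inequality of Klainerman \cite{K93} that bounds a function at time $t$ by norms at times up to $2t$. Dong \cite{Dong2} handles this dependence on the future by a global fixed point iteration. What appears to be new here is the localization to the slab, together with the use of \eqref{pi}. The only results used without proof are Sobolev's inequality and the classical local existence theory, which is stated in Section \ref{sec:boot}.

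\medskip
Notations:
\begin{itemize}
\item $r=|x|$, $\nabla=\nabla_x$, $\jb x=(1+|x|^2)^{1/2}$, $c_+=\max\{c,0\}$, and $\|\cdot\|$ is the norm of $L^2(\R^d\times\T)$. Repeated Greek indices are summed from $0$ to $d+1$.
\item $Z$ is any of $\p_0,\dots,\p_{d+1}$ and $L_i=x_i\p_t+t\p_i$, $1\le i\le d$. A product of $|a|$ such fields, in any order, is written $Z^a$, and $|\p Z^{\le k}v|=\sum_{|a|\le k}|\p Z^av|$. Each $Z$ commutes with $\Box$, and $[Z,\p_\alpha]$ is a constant linear combination of the $\p_\beta$.
\item The good derivatives are $\bar\p v=(\nabla v+\omega\p_tv,\ \p_yv)$, where $\omega=x/r$. At $x=0$, $\omega$ is any fixed unit vector.
\item With the weight $w=1+(r-t)_+$, set
\[
E_k[v](t)=\sum_{|a|\le k}\|w^2\p Z^av(t)\|,\qquad
M_k[v](t)=E_k[v](0)+\sum_{|a|\le k}\int_0^t\|w^2\Box Z^av(s)\|\,ds.
\]
For the solution $u$ we write simply $E_k$ and $M_k$.
\item Implicit constants depend only on $F$ and $N$. In particular they do not depend on $T$, on $\ve$, or on the size of any support.
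\end{itemize}

\section{Preliminaries and the bootstrap assumption}

\subsection{Three basic lemmas}

In Sections 2--4, functions are smooth on a slab $[0,T]\times\R^d\times\T$ and vanish for large $|x|$.

\begin{lemma}\label{lem:flux}
Let $0\le t_1\le T$, and let $\phi:\R^d\to[0,t_1]$ be Lipschitz with $|\nabla\phi|\le1$. Then
\begin{equation}\label{flux}
\int_{t=\phi(x)}w^4\Big(|\nabla v+\p_tv\,\nabla\phi|^2+(1-|\nabla\phi|^2)|\p_tv|^2+|\p_yv|^2\Big)dx\,dy\le M_0[v](t_1)^2.
\end{equation}
In particular $E_k[v]\le M_k[v]$.
\end{lemma}

\begin{proof}
The weight $W=w^4$ satisfies $\p_tW=-|\nabla W|$ almost everywhere, so $\p_tW|\p v|^2-2\p_tv\,\nabla W\cdot\nabla v\le0$. Hence
\begin{equation}\label{div}
\p_t(W|\p v|^2)-2\operatorname{div}_{x,y}(W\p_tv\,\nabla_{x,y}v)\le2W\p_tv\,\Box v.
\end{equation}
Integration over $0\le t\le\phi(x)$ bounds the left side of \eqref{flux} by
\[
\|w^2\p v(0)\|^2+2\int_0^{t_1}\|w^2\p v\|\,\|w^2\Box v\|\,dt.
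\]
Taking $\phi\equiv t_1$, with $t_1$ arbitrary, gives $\|w^2\p v(t)\|\le M_0[v](t)$ in the usual way. The last display is therefore at most $M_0(0)^2+2\int_0^{t_1}M_0M_0'\,dt=M_0(t_1)^2$, where $M_0=M_0[v]$.
\end{proof}

Next put $U=(\p u,\p^2u)$ and $A(t)=\|\p Z^{\le N-8}u(t)\|_{L^\infty}$. Let $h^{\alpha\beta}=h^{\beta\alpha}$ be the derivative of $F$ with respect to $\p_\alpha\p_\beta u$, evaluated at $U$.

\begin{lemma}\label{lem:chain}
If $A(t)\le1$, then at time $t$ we have $|h|+|\p h|\ls A^{p-1}$ and
\begin{align}
|Z^aF(U)|&\ls A^{p-1}|\p Z^{\le N}u|,&&|a|\le N-1,\label{low}\\
|Z^aF(U)-h^{\alpha\beta}\p_\alpha\p_\beta Z^au|&\ls A^{p-1}|\p Z^{\le N}u|,&&|a|\le N.\label{top}
\end{align}
\end{lemma}

\begin{proof}
We have $|F^{(m)}(U)|\ls|U|^{(p-m)_+}$, which gives the bound on $h$ and the case $|a|=0$. For $|a|\ge1$, the function $Z^aF(U)$ is a sum of terms
\begin{equation}\label{chain}
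F^{(m)}(U)[Z^{b_1}U,\dots,Z^{b_m}U],\qquad|b_j|\ge1,\quad|b_1|+\dots+|b_m|=|a|.
\end{equation}
Here $|Z^bU|\ls|\p Z^{\le|b|+1}u|$. Since $N\ge17$, every $b_j$ except the longest has $|b_j|+1\le\lfloor N/2\rfloor+1\le N-8$. So \eqref{chain} is $O(A^{p-1}|\p Z^{\le N}u|)$ unless $m=1$ and $|a|=N$. In that case we use $Z^aU=(0,\p^2Z^au)+O(|\p Z^{\le N}u|)$.
\end{proof}

The third lemma is the standard null form estimate (compare \cite[Section 6.6]{Hor}), with $\p_y$ included among the good derivatives.

\begin{lemma}\label{lem:null}
If \eqref{null} holds and $A(t)\le1$, then at time $t$, for $|a|\le N-5$,
\begin{equation}\label{nullest}
|Z^aF(U)|\ls\Big(|\bar\p Z^{\le N-4}u|\,|\p Z^{\le N-4}u|^{p-2}+A^p\Big)|\p Z^{\le N}u|.
\end{equation}
\end{lemma}

\begin{proof}
The remainder $F-F_p$ vanishes to order $p+1$, so the proof of \eqref{low} bounds its contribution by $A^p|\p Z^{\le N}u|$.

Each $Q_m$ equals $Q(u,\dots,u)$ for a $p$-linear form $Q(v_1,\dots,v_p)$ with constant coefficients that differentiates each argument once or twice. Let $\widehat Q(\xi)$ be the polynomial obtained by replacing every $\p_\alpha$ in $Q$ with $\xi_\alpha$, and call $Q$ \emph{null} if $\widehat Q=0$ on $\cN$. By \eqref{null} our forms are null. The Leibniz rule gives
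\[
ZQ(v_1,\dots,v_p)=\sum_jQ(v_1,\dots,Zv_j,\dots,v_p)+Q'(v_1,\dots,v_p).
\]
Here $Q'=0$ if $Z=\p_\alpha$. If $Z=L_i$, then $Q'$ is a form of the same type, and $\widehat{Q'}=-(\xi_i\p_{\xi_0}+\xi_0\p_{\xi_i})\widehat Q$. The flow of $\xi_i\p_{\xi_0}+\xi_0\p_{\xi_i}$ preserves $\cN$, so $Q'$ is null. Thus $Z^aF_p(U)$ is a sum of null forms in arguments $Z^bu$ with $|b|\le|a|$.

Finally, $\xi=(1,-\omega,0)$ lies in $\cN$, and
\[
\p_\alpha v=\xi_\alpha\p_tv+O(|\bar\p v|),\qquad\p_\alpha\p_\beta v=\xi_\alpha\xi_\beta\p_t^2v+O(|\bar\p\p v|).
\]
When these are substituted in a null form, the leading term vanishes and every other term contains a good derivative. Hence $|Z^aF_p(U)|\ls|\bar\p Z^{\le|a|+1}u|\,|\p Z^{\le|a|+1}u|^{p-1}$.
\end{proof}

\subsection{Local solutions and the bootstrap assumption}\label{sec:boot}

Near $U=0$ the equation can be solved for $\p_t^2u$. One differentiation then turns it into a quasilinear system for $(u,\p u)$ with scalar principal part. The classical local theory \cite[Section 6.4]{Hor}, \cite{HKM}, which passes to $\R^d\times\T$ by finite speed of propagation, provides a constant $c_0>0$ with the following property.

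\begin{itemize}
\item[(L)] Among $C^3$ solutions with $|\p u|+|\p^2u|<2c_0$, solutions are unique and propagate with finite speed. If $\ve$ is small and the data lie in $H^{n+1}\times H^n$ with $n\ge N$, there is a maximal such solution in $\bigcap_{j=0}^{n+1}C^j([0,T^*);H^{n+1-j})$. The time $T^*>0$ does not depend on $n$. If $T^*<\infty$, then $\sup_{t<T^*}\sum_{k=1}^3\|\p^ku(t)\|_{L^\infty}>c_0$.
\end{itemize}

Until the last step of Section \ref{sec:proof}, the data belong to $C_0^\infty$ and their norm \eqref{data} is at most $\ve$, where $\ve>0$ is small. Then $u$ is smooth and vanishes for large $|x|$ on every slab $[0,T]$ with $T<T^*$.

\begin{lemma}\label{lem:data}
$E_N(0)\ls\ve$.
\end{lemma}

\begin{proof}
At $t=0$ we have $|\p Z^au|\ls\sum_{k=1}^{|a|+1}\jb x^{k-1}|\p^ku|$. Therefore
\[
E_N(0)\ls D:=\sum_{k=1}^{N+1}\|\jb x^{k+1}\p^ku(0)\|.
\]
Let $D_j$ be the part of $D$ with exactly $j$ time derivatives. Then $D_0+D_1\ls\ve$, and for $j\ge2$ the equation gives
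\[
D_j\ls D_{j-2}+\sum_{k=2}^{N+1}\|\jb x^{k+1}\p^{k-2}F(U)(0)\|.
\]
Suppose $D\le1$. By \eqref{chain}, $|\p^{k-2}F(U)|$ is bounded by a sum of products $|\p^{k_1}u|\cdots|\p^{k_m}u|$ with $m\ge2$, $1\le k_i\le k$ and $\sum(k_i+1)\ge k+2$, in which at most one $k_i$ exceeds $N-2$. Sobolev's inequality gives $\|\jb x^{k_i+1}\p^{k_i}u(0)\|_{L^\infty}\ls D$ for $k_i\le N-2$. Thus $D\le C\ve+CD^2$ whenever $D\le1$. If the data are multiplied by $\theta\in[0,1]$, then $D$ depends continuously on $\theta$ and vanishes at $\theta=0$. Hence $D\ls\ve$.
\end{proof}

Our only bootstrap assumption is that, for some $T<T^*$,
\begin{equation}\label{boot}
I(T):=\sum_{|a|\le N-5}\int_0^T\|w^2Z^aF(U)\|\,dt\le\ve.
\end{equation}
By Lemma \ref{lem:data} it implies $M_{N-5}(T)\ls\ve$.

\section{The pointwise estimates}

The following linear estimate is the main step of the proof.

\begin{lemma}\label{lem:decay}
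For $0\le t\le T$ let $R=1+(r^2+t\min\{t,T-t\})^{1/2}$. Then
\begin{equation}\label{key}
R^{-1/2}|\p v(t,x,y)|+|\bar\p v(t,x,y)|\ls R^{-d/2}M_3[v](\min\{2t,T\}).
\end{equation}
\end{lemma}

\begin{proof}
Fix a point $P=(t_0,x_0,y_0)$, and set
\[
r_0=|x_0|,\quad\ell=\min\{t_0,T-t_0\},\quad\lambda=(r_0^2+t_0\ell)^{1/2},\quad M=M_3[v](t_0+\ell).
\]
Thus $R=1+\lambda$ and $r_0\le\lambda\le r_0+t_0$. If $\lambda\le1$ or $r_0\ge2t_0$, then $R\le3w(P)$. Sobolev's inequality on $\{|x-x_0|\le1\}\times\T$ then gives $|\p v(P)|\ls w(P)^{-2}E_3[v](t_0)\ls R^{-2}M$, which suffices. So we may assume $1<\lambda<3t_0$.

\medskip
\emph{Step 1. Choice of the hyperboloid.} Put
\[
\tau=1+2(r_0-t_0)_+,\qquad\tti=t+\tau,\qquad\tti_0=t_0+\tau,\qquad\sigma=(\tti_0^{\,2}-r_0^2)^{1/2}.
\]
Then $\tti_0-r_0=1+|t_0-r_0|$, and so $\tti_0\le\sigma^2\le\tti_0^{\,2}$. Let $B\subset\R^d$ be the closed ball with center $\frac{11}{12}x_0$ and radius $\lambda/12$. It contains $x_0$, and its points satisfy $r\le\lambda$ and $|x-x_0|\le\lambda/6$. Define
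\[
H=\big\{(t,x,y):\ \tti=\sqrt{\sigma^2+r^2},\ x\in B\big\},
\]
with the measure $dx\,dy$. Then $P\in H$. We claim that on $H$
\begin{equation}\label{geom}
0<t\le t_0+\ell,\qquad\tti\sim\tti_0,\qquad w\ge\tau/4.
\end{equation}
Indeed, $|t-t_0|\le\lambda/6\le t_0/2$, and $\tti^{\,2}\le\sigma^2+\lambda^2=\tti_0^{\,2}+t_0\ell\le(\tti_0+\ell)^2$. This proves the first two claims. The third is clear if $r_0\le t_0$, so let $q=r_0-t_0>0$. We have $\tti+r\ge\tti_0+r_0-\lambda/3\ge\frac23(\tti_0+r_0)$. Since $(\tti-r)(\tti+r)$ is constant on $H$, it follows that $\tti-r\le\frac32(1+q)$. Therefore
\[
w\ge1+\tau-(\tti-r)\ge\tfrac12(1+q)\ge\tau/4.
\]

\emph{Step 2. The flux through $H$.} The fields $\tL_i=x_i\p_t+\tti\,\p_i=L_i+\tau\p_i$ are tangent to $H$. Define
\[
Gf=\Big(\frac1{\tti_0}\tL f,\ \frac\sigma{\tti_0}\p f,\ \p_yf\Big).
\]
Apply Lemma \ref{lem:flux} with $\phi=\min\{t_0+\ell,\ (\sqrt{\sigma^2+r^2}-\tau)_+\}$. By \eqref{geom} the graph of $\phi$ contains $H$. There the bracket in \eqref{flux}, for the function $f$, equals
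\[
\tti^{-2}|\tL f|^2+\sigma^2\tti^{-2}|\p_tf|^2+|\p_yf|^2\gtrsim|Gf|^2.
\]
Since $w\ge\tau/4$ on $H$, we obtain $\tau^2\|Gf\|_{L^2(H)}\ls M_0[f](t_0+\ell)$.

Let $Y$ be a product of at most two fields $\tL_i$ and at most one $\p_y$. It is a linear combination of the $Z^a$, $|a|\le3$, with constant coefficients of size $O(\tau^2)$. Taking $f=Yv$ thus gives $\|GYv\|_{L^2(H)}\ls M$.

Each component of $YGv$ is a linear combination, with bounded coefficients, of components of $GY'v$ with $Y'$ of the same kind as $Y$. For the first block of $G$ this is only a regrouping, such as $\tL_j\tL_k(\tL_iv)=\tL_j(\tL_k\tL_iv)$. For the other two it holds because $[\tL_i,\p_\alpha]=[L_i,\p_\alpha]$ and $[\tL_i,\p_y]=0$. Consequently
\begin{equation}\label{YG}
\|YGv\|_{L^2(H)}\ls M.
\end{equation}

\emph{Step 3. Sobolev's inequality on $H$.} Regard the restriction $g|_H$ of a function $g$ as a function on $B\times\T$. Then
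\[
\p_i(g|_H)=\tti^{-1}\tL_ig,\qquad\p_j\p_i(g|_H)=\tti^{-2}\tL_j\tL_ig-x_j\tti^{-3}\tL_ig.
\]
As $r\le\lambda\ls\tti$, we have $\lambda^k|\nabla^k(g|_H)|\ls|\tL^{\le2}g|$ for $k\le2$. The embedding $H^2\subset L^\infty$ on a ball, rescaled to $B$, and the embedding $H^1(\T)\subset L^\infty(\T)$ now give
\[
|g(P)|\ls\lambda^{-d/2}\sum_Y\|Yg\|_{L^2(H)}.
\]
With \eqref{YG} this yields $|Gv(P)|\ls R^{-d/2}M$. It remains to observe that, at $P$,
\[
\nabla v+\omega\p_tv=\frac1{\tti_0}\tL v+\frac{\tti_0-r_0}{\tti_0}\,\omega\p_tv,\qquad
\tti_0-r_0\le\sigma,\qquad
\frac{\tti_0^{\,2}}{\sigma^2}=1+\frac{r_0^2}{\sigma^2}\le1+r_0\le R.
\]
Hence $|\bar\p v(P)|\ls|Gv(P)|$ and $|\p v(P)|\le R^{1/2}|Gv(P)|$.
\end{proof}

Write $\rho(t)=1+\sqrt{t\min\{t,T-t\}}$, so that $R\ge\rho(t)$. Uniformly for $0\le t\le T$,
\begin{equation}\label{ints}
\int_0^t\frac{ds}{\rho(s)}\le\log(1+t)+\pi,\qquad\int_0^T\frac{(1+s)^{1/4}}{\rho(s)^{3/2}}\,ds\ls1.
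\end{equation}
The first bound follows from \eqref{pi}, because $\rho(s)^{-1}\le(1+s)^{-1}+(s(T-s))^{-1/2}$. For the second we may assume $T\ge1$. On $[0,T/2]$ the integrand is $(1+s)^{-5/4}$. On $[T/2,T]$ it is $\ls T^{-1/2}(T-s)^{-3/4}$, whose integral is $\ls T^{-1/4}$.

\begin{corollary}\label{cor}
Assume \eqref{boot}. Then \eqref{strong} holds for $t\le T/2$, and for all $t\le T$,
\begin{equation}\label{A}
A(t)\ls\ve\rho(t)^{-(d-1)/2},\qquad\Lambda(t):=\int_0^tA^{p-1}ds\ls\ve^{p-1}\big(\log(1+t)+\pi\big).
\end{equation}
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:decay} to $Z^au$ with $|a|\le N-8$, and use $M_{N-5}(T)\ls\ve$. For $t\le T/2$ we have $R\sim\jb{t+r}$. The bound on $\Lambda$ follows from $(p-1)(d-1)=2$ and \eqref{ints}.
\end{proof}

\section{Energy estimates}

Under \eqref{boot} we have $A\ls\ve$, so Lemmas \ref{lem:chain} and \ref{lem:null} apply when $\ve$ is small.

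\begin{lemma}\label{lem:high}
Assume \eqref{boot}. There is a constant $C_1$ such that, with $\delta=C_1\ve^{p-1}$,
\begin{equation}\label{high}
E_N(t)+M_{N-1}(t)\ls\ve(1+t)^\delta,\qquad0\le t\le T.
\end{equation}
\end{lemma}

\begin{proof}
Let $v=Z^au$ with $|a|\le N$. Insert \eqref{top} in the right side of \eqref{div}, and use
\[
2\p_tv\,h^{\alpha\beta}\p_\alpha\p_\beta v=\p_\alpha(2h^{\alpha\beta}\p_tv\,\p_\beta v)-\p_t(h^{\alpha\beta}\p_\alpha v\,\p_\beta v)+O(|\p h||\p v|^2).
\]
Since $|\p(w^4)|\ls w^4$ and $|h|+|\p h|\ls A^{p-1}$, the quantity
\[
\mathcal E=\sum_{|a|\le N}\int_{\R^d\times\T}w^4\Big(|\p Z^au|^2-2h^{0\beta}\p_tZ^au\,\p_\beta Z^au+h^{\alpha\beta}\p_\alpha Z^au\,\p_\beta Z^au\Big)dx\,dy
\]
satisfies $\mathcal E\sim E_N^2$ and $\mathcal E'\le CA^{p-1}\mathcal E$. Gronwall's inequality and Lemma \ref{lem:data} give $E_N\ls\ve e^{C\Lambda}$. By \eqref{low},
\[
M_{N-1}(t)\ls\ve+\int_0^tA^{p-1}E_N\,ds\ls\ve+\ve\int_0^t\Lambda'e^{C\Lambda}ds\ls\ve e^{C\Lambda(t)}.
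\]
Now use \eqref{A}.
\end{proof}

\begin{lemma}\label{lem:improve}
There are $\ve_0,\kappa_0>0$ with the following property. Suppose that $\ve\le\ve_0$, and that either $\log(1+T)\le2\kappa_0\ve^{1-p}$ or \eqref{null} holds. Then \eqref{boot} implies $I(T)\le\ve/2$.
\end{lemma}

\begin{proof}
In the first case, \eqref{low}, \eqref{A} and \eqref{high} give
\[
I(T)\ls\Lambda(T)\,\ve(1+T)^\delta\ls\ve\,(\kappa_0+\ve^{p-1})\,e^{2C_1\kappa_0}.
\]
So $I(T)\le\ve/2$ once $\kappa_0$ and $\ve_0$ are small.

In the second case, apply Lemma \ref{lem:decay} to $Z^bu$ with $|b|\le N-4$. By \eqref{high},
\[
|\bar\p Z^{\le N-4}u|\ls\ve(1+t)^\delta\rho^{-d/2},\qquad|\p Z^{\le N-4}u|\ls\ve(1+t)^\delta\rho^{-(d-1)/2}.
\]
In both dimensions $\frac d2+(p-2)\frac{d-1}2=\frac32$ and $p\,\frac{d-1}2\ge\frac32$. Hence \eqref{nullest}, \eqref{A} and \eqref{high} yield
\[
\|w^2Z^aF(U)(t)\|\ls\ve^p(1+t)^{p\delta}\rho(t)^{-3/2},\qquad|a|\le N-5.
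\]
For small $\ve_0$ we have $p\delta\le1/4$, and then \eqref{ints} gives $I(T)\le C\ve^p\le\ve/2$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proof}

\begin{proof}[Proof of Theorems \ref{thm3} and \ref{thm2}]
Put $T_\ve=\infty$ if \eqref{null} holds, and $T_\ve=\exp(\kappa_0\ve^{1-p})-1$ otherwise. In the latter case $\log(1+2T_\ve)\le2\kappa_0\ve^{1-p}$.

First let the data be in $C_0^\infty$, with norm at most $\ve$. The function $I$ is continuous and $I(0)=0$. By Lemma \ref{lem:improve}, therefore, \eqref{boot} holds for every $T<T^*$ with $T\le2T_\ve$. On all these slabs \eqref{A} gives $\sum_{k=1}^3|\p^ku|\le C\ve\le c_0$. By (L), the solution exists for all finite $t\le2T_\ve$. For finite $t\le T_\ve$, Corollary \ref{cor} with $T=2t$ gives \eqref{strong}.

Now let the data be general. Approximate them in the norm \eqref{data} by $C_0^\infty$ data of norm at most $\ve$. By \eqref{high} and Sobolev's inequality, the derivatives of order at most $N-2$ of the corresponding solutions are uniformly bounded on bounded time intervals contained in $[0,T_\ve]$. A subsequence therefore converges in $C^{N-3}_{\rm loc}$ to a solution of \eqref{eq} that satisfies \eqref{strong}, and in particular $\sum_{k=1}^3|\p^ku|\le c_0$. By uniqueness this limit agrees with the solution given by (L) for $n=N$. The continuation criterion in (L) then shows that $u\in X([0,\infty))$ if \eqref{null} holds, and that $u\in X([0,T_\ve])$ otherwise. Finally, \eqref{strong} implies \eqref{decay3} for $d=3$ and \eqref{decay2} for $d=2$.
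\end{proof}

\end{document}
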